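# A short proof of the Chang–Qing–Yang ball theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Qing and Yang proved that a conformally compact Einstein 4-manifold with positive conformal infinity and large renormalized volume is a ball. The known routes to this theorem solve a fully nonlinear elliptic equation or use Ricci flow with surgery. We give a proof that does neither. Integral pinching is converted into pointwise pinching by the Hahn–Banach theorem, the heat equation and one linear elliptic equation. We also reduce the required pointwise sphere theorem, due to Margerin, to Hamilton's convergence criterion by a one-page computation.

## 1. Introduction

Let $X$ be a compact connected oriented 4-manifold with boundary $M\neq\emptyset$. A metric $g$ on its interior is *conformally compact Einstein* if $\mathrm{Ric}=-3g$ and $\rho^2g$ extends to a metric on $X$, where $\rho$ is a defining function for $M$. As in [CQY], the extension is taken to be smooth. The conformal class it induces on $M$ is the *conformal infinity*. Let $V$ be the renormalized volume, recalled in §4.

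**Theorem** (Chang–Qing–Yang [CQY]). *Suppose the conformal infinity has positive Yamabe constant.*

1. *If $V>0$, then $\pi_1(X)$ is finite.*
2. *If $V>\frac13\cdot\frac{4\pi^2}{3}\chi(X)$, then $X$ is homeomorphic to $B^4$.*
3. *If $V>\frac12\cdot\frac{4\pi^2}{3}\chi(X)$, then $X$ is diffeomorphic to $B^4$ and $M$ is diffeomorphic to $S^3$.*

Part 3 is the main result of [CQY], its Theorem B. Part 2 is its Theorem A, stated there up to a finite cover.

### Previous proofs

The proof in [CQY] doubles a compactification built from Lee's eigenfunction [Le, Qi]. It then uses Gursky's vanishing theorems [Gu], the existence theory of Chang–Gursky–Yang for the $\sigma_2$-equation [CGY1, CGY2], and Margerin's pinching theorem [Ma]. Most of the work lies in these last three papers.

Two ways to shorten that work are known.

- Gursky and Viaclovsky [GV] solve the $\sigma_2$-equation by a continuity method. This needs a priori estimates up to second order and the Evans–Krylov theorem. Margerin's theorem is still needed afterwards.
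- Chen and Zhu [CZ] obtain the sphere theorem of [CGY2] from a semilinear equation and the classification of 4-manifolds with positive isotropic curvature [CTZ]. That classification uses Ricci flow with surgery. To recognize $X$, one must also control the reflection of the double.

Versions for manifolds with umbilic boundary are in [CN, Zh].

### What is new

The statements below are known. The contribution is the proofs of the two main steps.

- **Integral to pointwise pinching (§2).** The desired pointwise inequality is a convex condition on the conformal factor. By duality, it suffices to satisfy it on average against each positive measure separately. For a smooth measure, one linear equation does this. The heat equation reduces the general case to the smooth one. This argument replaces [CGY1, CGY2, GV] and makes [Gu] unnecessary.
- **Margerin's theorem (§3).** We prove its key algebraic inequality by Newton's inequality and by completing two squares.

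We also avoid Lee's eigenfunction by using a distance function, an idea of Cai–Galloway [CG] and Wang [Wa]. The duality argument is in the spirit of arguments in Kähler geometry by Harvey–Lawson, Lamari and Popovici [HL, La, Po].

Beyond textbook material, parts 1 and 3 use only the boundary normal form, Anderson's formula for $V$, and Hamilton's 1986 results recalled in §3. Part 2 ends, as it does in [CQY], with an appeal to topological classification. That input is stated in §5, and we do not claim to simplify it.

### Notation

On a Riemannian 4-manifold with scalar curvature $R$ and trace-free Ricci tensor $E$, put
$$J=\frac R6,\qquad P=\frac12(\mathrm{Ric}-Jg),\qquad q=2(J^2-|P|^2)=\frac{R^2}{24}-\frac{|E|^2}{2}.$$
Thus $\operatorname{tr}P=J$, and $q$ is the quantity $\sigma_2(A)$ of [CQY]. The conformal Laplacian is $L=-\Delta+J$, so that $J_{\psi^2g}=\psi^{-3}L\psi$.

We regard the Weyl tensor as an operator on $\Lambda^2$, so $|W|^2=\frac14W_{ijkl}W^{ijkl}$. On a closed manifold $Y$,
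$$8\pi^2\chi(Y)=\int_Y(|W|^2+q)\,dV. \tag{1}$$
Since $|W|^2dV$ is conformally invariant, so is $\int q\,dV$.

## 2. From integral to pointwise pinching

**Proposition 1.** *Let $(Y,g)$ be a closed connected 4-manifold with $R>0$. Let $f\ge0$ be continuous, with $\int f<\int q$. Then there is a smooth $v>0$ such that $\tilde g=v^{-2}g$ satisfies*
$$\tilde R>0,\qquad \tilde q>v^4f .$$
*If an isometric involution $\tau$ preserves $f$, then $v$ can be chosen $\tau$-invariant.*

For $f=|W|^2$ the conclusion reads $\tilde q>|\tilde W|_{\tilde g}^2$, and likewise for $W^\pm$.

*Proof.* Choose a smooth $\phi>0$, invariant under $\tau$ if $\tau$ is given, with
$$2\phi^2\ge f,\qquad \delta:=\frac14\int(q-2\phi^2)\,dV>0 .$$
For smooth $v>0$ define, using the metric $g$,
$$\mathcal A(v)=\nabla^2v-\frac{|dv|^2}{2v}\,g+vP,\qquad S(v)=\operatorname{tr}\mathcal A(v)-\sqrt{|\mathcal A(v)|^2+\phi^2v^2}.$$
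The transformation law for the Schouten tensor is $\tilde P=\mathcal A(v)/v$. Hence
$$vS(v)=\tilde J-m,\qquad\text{where } m=\sqrt{|\tilde P|_{\tilde g}^2+v^4\phi^2}. \tag{2}$$
It therefore suffices to find $v$ with $S(v)>0$ everywhere.

**Step 1. Concavity.** Clearly $S(\lambda v)=\lambda S(v)$ for constants $\lambda>0$. By Cauchy–Schwarz, $|dv|^2/v$ is subadditive in $v$. So
$$\mathcal A(v_1+v_2)=\mathcal A(v_1)+\mathcal A(v_2)+kg$$
for some function $k\ge0$. Since $\operatorname{tr}g=4$ and $|g|=2$, the triangle inequality gives
$$S(v_1+v_2)\ge S(v_1)+S(v_2). \tag{3}$$
In particular, $S(v)>0$ implies $S(v+v\circ\tau)>0$. This takes care of the symmetry.

**Step 2. Smooth weights.** *For every smooth $h>0$ there is a smooth $v>0$ with*
$$\int S(v)\,h\,dV\ge\delta,\qquad \int v\,h\,dV\le\int J\,dV. \tag{4}$$

Since $J>0$, the equation $L\psi=h$ has a smooth solution, which is positive by the maximum principle. Take $v=1/\psi$. Then $\tilde J=v^3h$ and $d\tilde V=v^{-4}dV$. By (2) and the conformal invariance of $\int q$,
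$$\int S(v)\,h\,dV=\int\tilde J(\tilde J-m)\,d\tilde V\ \ge\ \frac12\int(\tilde J^2-m^2)\,d\tilde V=\delta .$$
Also,
$$\int vh\,dV=\int\frac{L\psi}{\psi}\,dV=\int\big(J-|d\log\psi|^2\big)\,dV\le\int J\,dV .$$

**Step 3. The heat equation.** *There are constants $a,c>0$, depending only on $g$ and $\phi$, such that for all smooth $v>0$ and all $t\ge0$,*
$$e^{-at}S(e^{t\Delta}v)\ \ge\ e^{t\Delta}\big(S(v)-ctv\big). \tag{5}$$

Let $v$ evolve by $\square v=0$, where $\square=\partial_t-\Delta$ and $\Delta=\operatorname{tr}\nabla^2$ on tensors. Put $u=\log v$ and $H=\nabla^2u$, so that $\nabla^2v=v(H+du\otimes du)$. Bochner's formula and commutation of derivatives give
$$\square\frac{|dv|^2}{2v}=-v\big(|H|^2+\mathrm{Ric}(\nabla u,\nabla u)\big),\qquad \square\nabla^2v=\mathrm{Rm}*\nabla^2v+\nabla\mathrm{Rm}*dv .$$
The terms $\square(vP)$ and $\square(\phi v)$ are $O(v+|dv|)$.

Consider the nowhere vanishing section $Z=(\mathcal A(v),\phi v)$ of $\mathrm{Sym}^2T^*Y\oplus\mathbb R$. The formulas above show that
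$$\square Z=v|H|^2\,(g,0)+v\,O\big(1+|H|+|du|^2\big),$$
with a constant depending only on $g$ and $\phi$. We have $S=\operatorname{tr}\mathcal A-|Z|$, and Kato's inequality gives $\square|Z|\le|\square Z|$. Using $\operatorname{tr}g-|g|=2$ again, we obtain a constant $a>0$ with
$$\square S\ge v\big(2|H|^2-a(1+|H|+|du|^2)\big).$$
On the other hand,
$$S\le\operatorname{tr}\mathcal A=v\big(J+\operatorname{tr}H-|du|^2\big)\le v\big(J+2|H|-|du|^2\big).$$
The gradient terms cancel when we combine these:
$$\square S-aS\ \ge\ v\big(2|H|^2-3a|H|-a-aJ\big)\ \ge\ -cv,$$
where $c=\frac98a^2+a+a\max J$. Hence $\square(e^{-at}S+ctv)\ge0$, and the maximum principle gives (5).

**Step 4. Duality.** Suppose that no $S(v)$ is everywhere positive. By Step 1, the set
$$\{F\in C(Y): F\le S(v)\text{ for some smooth }v>0\}$$
is a convex cone. It is disjoint from the open convex cone of positive functions. The Hahn–Banach and Riesz theorems give a nonzero finite measure $\mu\ge0$ with
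$$\int S(v)\,d\mu\le0\qquad\text{for every smooth }v>0. \tag{6}$$

Fix $t>0$ with $ct\int J\,dV<\delta$. The function $h=e^{t\Delta}\mu$ is smooth and positive. Let $v$ be the function that Step 2 provides for this $h$. By (5), the symmetry of the heat kernel, and (4),
$$e^{-at}\int S(e^{t\Delta}v)\,d\mu\ \ge\ \int\big(S(v)-ctv\big)\,h\,dV\ \ge\ \delta-ct\int J\,dV\ >\ 0 .$$
This contradicts (6). ∎

## 3. Margerin's theorem

**Proposition 2** (Margerin [Ma]). *On a closed oriented 4-manifold with $R>0$ and $q>|W|^2$, the normalized Ricci flow converges smoothly to a metric of constant positive curvature.*

On $\Lambda^+\oplus\Lambda^-$ the curvature operator has the form
$$\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad A=rI+W^+,\quad C=rI+W^-,\quad r=\frac R{12},\quad |B|^2=\frac{|E|^2}4 .$$
Let $N=|W|^2+2|B|^2$ be the squared norm of its trace-free part. The hypothesis says that $r>0$ and $N<6r^2$.

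We use two results of Hamilton [Ha, §§5–6]. First, up to a constant rescaling of time, the curvature ODE of the Ricci flow is
$$A'=A^2+2A^\#+BB^t,\qquad C'=C^2+2C^\#+B^tB,\qquad B'=AB+BC+2B^\#. \tag{7}$$
Here $\#$ denotes the cofactor matrix in suitably oriented bases. The sign convention for $B^\#$ will not matter. The second result is the following; see also [Br, Chapter 5].

**Hamilton's criterion.** *Let $\mathcal F$ be a closed, convex, $O(4)$-invariant set of algebraic curvature operators that is preserved by (7). Suppose that $r>0$ and $\sqrt N\le\mathrm{const}\cdot r^{1-\varepsilon}$ on $\mathcal F$, for some $\varepsilon\in(0,1)$. If the curvature of a closed 4-manifold lies in $\mathcal F$ at every point, then the normalized Ricci flow converges smoothly to a metric of constant positive curvature.*

*Proof of Proposition 2.* If $W^+$ has eigenvalues $\lambda_i$, then $A^2+2A^\#$ has eigenvalues $3r^2+\lambda_i^2+2\lambda_j\lambda_k$, where $\{i,j,k\}=\{1,2,3\}$. Also $\sum\lambda_i^3=3\det W^+$. So (7) gives
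$$r'=3r^2+\tfrac13|B|^2,\qquad \tfrac12N'=4r|B|^2+K_1+K_2,$$
where
$$K_1=9\det W^++9\det W^-,\qquad K_2=3\langle W^+,BB^t\rangle+3\langle W^-,B^tB\rangle+12\det B .$$
Fix $W^\pm$ and $B$ with $N>0$, and regard
$$D(r):=N\frac{r'}r-\frac12N'=(3N-4|B|^2)\,r+\frac{N|B|^2}{3r}-K_1-K_2$$
as a function of $r$. Put $r_0=\sqrt{N/6}$.

**Step 1. $D(r_0)\ge0$.** By homogeneity assume $r_0=1$. Write
$$|B|^2=3\beta,\qquad x=|W^+|,\qquad y=|W^-|,\qquad w^2=x^2+y^2=6(1-\beta),\qquad 2xy=pw^2,$$
with $\beta,p\in[0,1]$. We must show that $K_1+K_2\le18-6\beta$.

A trace-free symmetric $3\times3$ matrix $U$ satisfies $\det U\le|U|^3/(3\sqrt6)$. By Cauchy–Schwarz, $(x^3+y^3)^2\le w^2(x^4+y^4)=w^6(1-p^2/2)$. Therefore
$$K_1\le\sqrt{\tfrac32}\,(x^3+y^3)\le3w^2\sqrt{(1-\beta)(1-\tfrac12p^2)}\le w^2\big(3-\tfrac32\beta-\tfrac34p^2\big). \tag{8}$$
This settles the case $\beta=0$, where $K_2=0$.

For $\beta>0$, put $\gamma=\beta/(1+\beta)$ and $T=|BB^t-\beta I|=|B^tB-\beta I|$. The elementary symmetric functions of the eigenvalues of $BB^t$ are
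$$e_1=3\beta,\qquad e_2=3\beta^2-\tfrac12T^2\ge0,\qquad e_3=(\det B)^2 .$$
Newton's inequality $3e_1e_3\le e_2^2$, together with $2\sqrt\beta\le1+\beta$, gives
$$12|\det B|\le\frac{4e_2}{\sqrt\beta}\le\frac{2e_2}{\gamma}=6\beta(1+\beta)-\frac{T^2}\gamma .$$
Since $W^\pm$ are trace-free, we can complete the square in $T$ to get
$$K_2\le6\beta(1+\beta)+3(x+y)T-\frac{T^2}\gamma\le6\beta(1+\beta)+\tfrac94\gamma(1+p)\,w^2. \tag{9}$$
Completing the square in $p$, and using $\gamma+\gamma^2\le\gamma/(1-\gamma)=\beta$, we find
$$\tfrac94\gamma(1+p)-\tfrac34p^2\le\tfrac94\gamma+\tfrac{27}{16}\gamma^2\le\tfrac94\beta\le\tfrac52\beta .$$
Adding (8) and (9) now gives
$$K_1+K_2\le6\beta(1+\beta)+6(1-\beta)(3+\beta)=18-6\beta .$$

**Step 2. The pinching set.** Suppose $r_0\le\theta r$ with $\theta<1$. By Step 1 and $2|B|^2\le N$,
$$D(r)\ge D(r)-D(r_0)=(r-r_0)\Big(3N-4|B|^2-2|B|^2\frac{r_0}r\Big)\ge\frac{N(r-r_0)^2}{r}\ge(1-\theta)^2Nr .$$
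Also $0<r'\le4r^2$. So for $0<\varepsilon<(1-\theta)^2/4$,
$$\Big(\log\frac{\sqrt N}{r^{1-\varepsilon}}\Big)'=-\frac{D(r)}N+\varepsilon\frac{r'}r<0. \tag{10}$$

Scale the given metric so that $r\ge1$. By compactness, choose $\theta\in(0,1)$ with $N<6\theta^2r^2$ everywhere. Then choose $\varepsilon$ as above, so small that the curvature lies everywhere in
$$\mathcal F=\big\{r\ge1,\ \sqrt N\le\sqrt6\,\theta\,r^{1-\varepsilon}\big\}.$$
This set is closed, convex and $O(4)$-invariant. It is preserved by (7), because $r'>0$ on $\mathcal F$ and (10) holds where its second constraint is an equality. Hamilton's criterion applies. ∎

## 4. The double

Let $(X,g)$ be as in the Theorem. Choose a metric $\hat g$ in the conformal infinity with scalar curvature $\hat R>0$. Near $M$ there is a defining function $s$ giving the standard normal form [Gr]
$$g=s^{-2}(ds^2+g_s),\qquad g_s=\hat g-s^2\big(\mathrm{Ric}_{\hat g}-\tfrac14\hat R\,\hat g\big)+O(s^3). \tag{11}$$
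The renormalized volume $V$ is the constant term in the expansion of $\mathrm{Vol}_g\{s>\epsilon\}$ as $\epsilon\to0$. Anderson's formula [An] states that
$$8\pi^2\chi(X)=\mathcal W+6V,\qquad\text{where }\mathcal W=\int_X|W|^2\,dV_g. \tag{12}$$

Let $Y=X\cup_MX$ be the double, with the smooth structure given by the collar (11). It is orientable, and the reflection $\tau$ exchanging the two halves reverses orientation.

**Lemma 3.** *There are smooth $\tau$-invariant metrics on $Y$ with $R>0$ for which $\int_Y|W|^2$ and $\int_Yq$ are arbitrarily close to $2\mathcal W$ and $12V$, respectively.*

*Proof.* Let $\rho$ be a smooth defining function equal to $s$ near $M$. Since $g_s$ has no linear term, $\bar g=\rho^2g$ doubles to a $C^2$ metric on $Y$. We first show that the lowest eigenvalue of $L_{\bar g}$ is positive.

Put $\ell=\log s$. By (11), for $0<s\le\epsilon$ with $\epsilon$ small,
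$$|d\ell|_g=1,\qquad \Delta_g\ell=-3+\tfrac s2\operatorname{tr}_{g_s}\partial_sg_s=-3-\tfrac14\hat Rs^2+O(s^3)<-3 .$$
On the compact region enclosed by $\Sigma=\{s=\epsilon\}$, define $\ell=\log\epsilon+\operatorname{dist}_g(\cdot,\Sigma)$. This agrees with $\log s$ near $\Sigma$.

Along minimizing geodesics from $\Sigma$ we have the Riccati inequality
$$(\Delta_g\ell)'\le3-\tfrac13(\Delta_g\ell)^2 .$$
So $\Delta_g\ell<-3$ away from the cut locus, which has measure zero. As in the usual Laplacian comparison theorem, the distance function is locally semiconcave, so the singular part of $\Delta_g\ell$ is nonpositive. Since $J_g=-2$, we obtain, in the sense of distributions,
$$L_g(e^\ell)=-e^\ell(\Delta_g\ell+3)\ge0,$$
with strict inequality for $0<s\le\epsilon$.

The function $\psi=e^\ell/\rho$ equals $1$ near $M$, so it doubles to a positive Lipschitz function on $Y$. By conformal covariance, $L_{\bar g}\psi$ is a nonzero nonnegative measure. Pairing it with a positive first eigenfunction shows that $\lambda_1(L_{\bar g})>0$.

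Now approximate $\bar g$ in $C^2$ by smooth $\tau$-invariant metrics. The condition $\lambda_1(L)>0$ persists, and $\int_Y|W|^2\to2\mathcal W$. Since $\chi(Y)=2\chi(X)$, formulas (1) and (12) give $\int_Yq\to12V$.

Finally, multiply each metric by the square of its positive first eigenfunction, which is $\tau$-invariant because $\lambda_1$ is simple. This makes $R>0$ and changes neither integral. ∎

## 5. Proof of the Theorem

**Part 3.** By (12), the hypothesis is equivalent to $2\mathcal W<12V$. Lemma 3 and Proposition 1, with $f=|W|^2$, give a $\tau$-invariant metric on $Y$ with $R>0$ and $q>|W|^2$. By Proposition 2, its normalized Ricci flow converges to a metric of constant positive curvature. By uniqueness of the flow, $\tau$ is an isometry of the limit.

An orientable spherical space form of dimension four is the round $S^4$. An isometric involution of $S^4$ with three-dimensional fixed set is the reflection in an equator. Thus $M$ is an equator and $X$ is a closed hemisphere. ∎

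**Part 1.** Lemma 3 and Proposition 1, with $f=0$, give a metric on $Y$ with $J>|P|$. For a unit vector $e$ in this metric we have $|I-2e\otimes e|=2$, so
$$\mathrm{Ric}(e,e)=2J-\langle I-2e\otimes e,P\rangle\ge2(J-|P|)>0 .$$
By Myers' theorem, $\pi_1(Y)$ is finite. The folding map retracts $Y$ onto $X$, so $\pi_1(X)$ is finite. ∎

**Part 2.** By (12), the hypothesis is equivalent to $\mathcal W<12V$. In particular $V>0$, so the universal cover $\tilde Y$ is compact.

Since $\tau$ reverses orientation, every $\tau$-invariant metric has $\int|W^+|^2=\int|W^-|^2$. So Lemma 3 gives a metric with $R>0$ and $\int|W^\pm|^2<\int q$. Apply Proposition 1 with $f=|W^+|^2$. In the resulting metric,
$$\lambda_{\max}(W^+)^2\le\tfrac23|W^+|^2<\tfrac23\,q\le(R/6)^2 .$$
A self-dual harmonic 2-form $\omega$ on $\tilde Y$ satisfies the Weitzenböck formula
$$\nabla^*\nabla\omega+2\big(\tfrac R6-W^+\big)\omega=0,$$
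and therefore vanishes. Thus $b^+(\tilde Y)=0$. The same argument with $f=|W^-|^2$ gives $b^-(\tilde Y)=0$. Hence
$$2=\chi(\tilde Y)=|\pi_1(Y)|\,\chi(Y)=2\,|\pi_1(Y)|\,\chi(X).$$
So $Y$ is simply connected with $b_2=0$, and is therefore a homotopy sphere. Its retract $X$ is simply connected with $H_2(X)=H_3(X)=0$. Also $H_4(X)=0$, since $X$ has nonempty boundary. Thus $X$ is contractible.

By Freedman's theorem [Fr], $Y$ is homeomorphic to $S^4$. The argument in [CQY] ends with this conclusion for $\tilde Y$; compare [Zh, Theorem 1.2]. To recognize $X$ itself, we use the following topological fact, recorded by Chodosh, Maximo and Mukherjee [CMM, Corollary 2.3, Lemma 4.1 and Proposition 4.2].

> *A compact contractible smooth 4-manifold whose boundary admits positive scalar curvature is homeomorphic to $B^4$.*

Their deduction runs as follows. The boundary is a homology sphere, so by Perelman's classification it is a connected sum of Poincaré spheres. The $d$-invariant shows that the two orientations occur equally often. Taubes' periodic end theorem [Ta] then shows that there are no summands. So the boundary is $S^3$, and Freedman's theorem applies.

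Since $\hat R>0$, the manifold $X$ is homeomorphic to $B^4$. ∎
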